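\documentclass[a4paper,11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,inner=3cm,outer=3cm,top=4cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Simultaneous insolvability: a short proof]{A short proof of the criterion for simultaneous insolvability of exponential congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J\"arviniemi's criterion for the existence of infinitely many primes $p$ modulo which each of the congruences $a_i^x \equiv b_i$, $1 \le i \le n$, is insolvable, including the positivity of their lower density. We use linear algebra to make the equations insolvable in a finite group of roots of unity, and pass to primes by one application of the Chebotarev density theorem. No estimates for degrees of Kummer extensions and no linear disjointness are needed. We also supply a sign term, without which the criterion fails for some negative integers.
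\end{abstract}

\maketitle

\section{Introduction}

Artin's primitive root conjecture predicts how often the powers of an integer $a$ cover all non-zero residues modulo a prime $p$. Its two-variable form asks only that they reach a given integer $b$, that is, that $a^x \equiv b \pmod p$ be solvable. For the densities in these two problems under the generalized Riemann hypothesis, see Hooley \cite{hooley} and Moree and Stevenhagen \cite{ms}.

Insolvability can be studied unconditionally. The case of one congruence goes back to Schinzel \cite{schinzel60, schinzel77}. For several congruences $a_i^x \equiv b_i \pmod p$, J\"arviniemi \cite[Theorem 3.1]{J} reduced the existence of infinitely many primes making all of them insolvable to a system of linear incongruences modulo a power of two.

His proof rests on two results from \cite{J2}: the Galois groups of Kummer extensions are almost maximal, and suitable Kummer extensions are linearly disjoint. It extends a multiplicative basis twice, chooses a random automorphism of a field of large level to control the dependent pairs $(a_i,b_i)$, and adjoins a further field for each independent pair. The later general framework of J\"arviniemi and Perucca \cite{JP} uses Kummer theory of the same kind.

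Our proof avoids these steps. It starts from the observation that an equation which is insolvable in a quotient of a group is insolvable in the group. So we need only one character $\chi$ of finite order for which no $\chi(b_i)$ is a power of $\chi(a_i)$, together with primes $p$ such that $\chi$ factors through reduction modulo $p$. Such primes exist for \emph{every} $\chi$ (Proposition \ref{prop:transfer}). Hence $\chi$ can be written down with no reference to fields, and different types of pairs are combined by multiplying characters of coprime orders.

The classification of pairs and the reductions in Section \ref{sec:elementary} are from \cite{J, J2}; we reprove them for characters. Proposition \ref{prop:transfer} is a variant of the theorem of Kummer and Mills \cite{mills} on characters with preassigned values, and is related to Chevalley's theorem \cite{chevalley}. Its proof by the Kummer pairing is the classical one, and Lemma \ref{lem:power} belongs to the known theory of abelian binomials (compare \cite{mills, schinzel77}). We prove both in full. Our contribution is the reduction of the criterion to this proposition and the construction of $\chi$. The only non-elementary result we quote is the Chebotarev density theorem.

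The statement in \cite{J} needs one correction: negative integers can contribute constant terms to the incongruences. We prove the criterion with these terms, for integers of arbitrary sign. Remarks \ref{rem:same} and \ref{rem:sign} show how the original form is recovered and why it cannot hold in general.

Section \ref{sec:elementary} sets up the data of the criterion, and Section \ref{sec:results} states the results. After fixing notation we prove Proposition \ref{prop:transfer} in Section \ref{sec:kummer}. The last two sections prove the two directions of the criterion.

\section{Solvability of exponential congruences}\label{sec:elementary}

\begin{definition}
A pair of integers $(a,b)$ is \emph{trivial} if $|a| \le 1$, if $b = 0$, or if $b = a^k$ for some $k \ge 0$. A non-trivial pair is \emph{irrational} if $a$ and $b$ are multiplicatively independent. Any other non-trivial pair satisfies $|b| = |a|^{r/s}$ with coprime integers $r \ge 0$ and $s \ge 1$, and is called
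\begin{itemize}
\item \emph{odd} if $s = 1$, so that $b = -a^r$;
\item \emph{divisible} if $s$ has an odd prime factor;
\item \emph{even} if $s \ge 2$ is a power of two and $a > 0$;
\item \emph{strongly even} if $s \ge 2$ is a power of two and $a < 0$.
\end{itemize}
In the last two cases $r$ is odd, so $a = \pm c^s$ and $b = c^r$ for a unique integer $c$, the \emph{core} of the pair.
\end{definition}

Fix non-trivial pairs $(a_1,b_1), \ldots, (a_n,b_n)$ and put $D = 2a_1b_1 \cdots a_nb_n$. Let $G \subset \Q^\times$ be the group generated by $-1$ and the primes dividing $D$. A \emph{character} of $G$ is a homomorphism $\chi : G \to \mathbb{C}^\times$ of finite order. We say that $\chi$ \emph{separates} a pair $(a,b)$ if $\chi(b)$ is not a power of $\chi(a)$.

For a prime $p \nmid D$, reduction modulo $p$ followed by an embedding $\mathbb{F}_p^\times \to \mathbb{C}^\times$ gives a character $\rho_p$ with $\rho_p(-1) = -1$. It separates $(a_i,b_i)$ exactly when $a_i^x \equiv b_i \pmod p$ is insolvable.

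\begin{lemma}\label{lem:parity}
Let $\chi$ be a character with $\chi(-1) = -1$, and let $(a,b)$ be one of the given pairs.
\begin{itemize}
\item[(i)] If the pair is odd, $\chi$ separates it if and only if $\chi(a)$ has odd order.
\item[(ii)] If it is even with core $c$, $\chi$ separates it if and only if $\chi(c)$ has even order.
\item[(iii)] If it is strongly even with core $c$, $\chi$ separates it if and only if $\chi(c^2)$ has even order.
\end{itemize}
\end{lemma}

\begin{proof}
One root of unity is a power of another exactly when the order of the first divides that of the second. In (i), $-\chi(a)^r$ is a power of $\chi(a)$ if and only if $-1$ is, which gives the claim.

In (ii) and (iii), let $z = \chi(c)$ have order $2^kd$ with $d$ odd. The order of $\chi(b) = z^r$ is $2^k$ times a divisor of $d$, and the order of $\chi(a) = \pm z^s$ has odd part $d$. So the pair is separated exactly when $2^k$ does not divide the order of $\chi(a)$. For $\chi(a) = z^s$ this means $k \ge 1$. For $\chi(a) = -z^s$ it means $k \ge 2$, since the order of $-z^s$ equals $2d$ if $k \le 1$ and divides $2^{k-1}d$ if $k \ge 2$.
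\end{proof}

Let $o_1, \ldots, o_O$ be the first entries of the odd pairs. Let $e_1, \ldots, e_E$ be the cores of the even pairs and the squares of the cores of the strongly even pairs. By the lemma, a character with $\chi(-1) = -1$ separates all pairs of these three types if and only if
\begin{equation}\label{eq:parity}
\text{every } \chi(o_j) \text{ has odd order and every } \chi(e_k) \text{ has even order.}
\end{equation}

Let $H$ be the group generated by the $o_j$. If $-1 \in H$, no $\rho_p$ satisfies \eqref{eq:parity}, so for each $p \nmid D$ one of the congruences is solvable. As in \cite{J}, we set this case aside. Then $H$ is free abelian. Choose from the $o_j$ a basis of the $\mathbb{F}_2$-vector space $H/H^2$. With respect to a basis of $H$, the chosen elements have a coordinate matrix of odd determinant. They are therefore multiplicatively independent and generate a subgroup of odd index, so discarding the other $o_j$ does not change condition \eqref{eq:parity}. We may thus take $o_1, \ldots, o_O$ to be multiplicatively independent.

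Let $A$ be the set of those $e \in \{e_1, \ldots, e_E\}$ for which
\begin{equation}\label{eq:f}
|e| = \prod_{j=1}^O |o_j|^{f(e)_j}
\end{equation}
with rational, necessarily unique, exponents $f(e)_j$. Let $B$ be the set of the remaining $e_k$. To record signs, put $\varepsilon(g) = 0$ for $g > 0$ and $\varepsilon(g) = 1/2$ for $g < 0$, and define
\begin{equation}\label{eq:f0}
f(e)_0 = \varepsilon(e) - \sum_{j=1}^O f(e)_j\,\varepsilon(o_j), \qquad e \in A.
\end{equation}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let $(a_i,b_i)$, $1 \le i \le n$, be non-trivial pairs, and let the multiplicatively independent integers $o_1, \ldots, o_O$, the set $A$ and the numbers $f(e)_j$ be as in Section \ref{sec:elementary}. Choose an integer $M \ge 1$ such that $2^Mf(e)_j$ has odd denominator for all $e \in A$ and $0 \le j \le O$. Let $\mathcal{P}$ be the set of primes $p$ for which every congruence $a_i^x \equiv b_i \pmod p$ is insolvable.

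Then $\mathcal{P}$ is infinite if and only if some integers $x_1, \ldots, x_O$ satisfy
\begin{equation}\label{eq:system}
2^Mf(e)_0 + \sum_{j=1}^O 2^Mf(e)_j\,x_j \not\equiv 0 \pmod{2^M} \qquad \text{for all } e \in A.
\end{equation}
In that case $\mathcal{P}$ has positive lower density.
\end{theorem}

Here rationals with odd denominator are read as residues modulo $2^M$, and an empty system counts as solvable. All the algebraic number theory in the proof goes into the following statement.

\begin{proposition}\label{prop:transfer}
For every character $\chi$ of $G$ there is a set of primes $p \nmid D$, of positive natural density, such that $\chi(g) = 1$ whenever $g \in G$ and $g \equiv 1 \pmod p$.
\end{proposition}

The next two remarks compare Theorem \ref{thm:main} with \cite[Theorem 3.1]{J}. They are not used in the proof.

\begin{remark}\label{rem:same}
In \cite{J} the relation \eqref{eq:f} is written as $e = \prod_j o_j^{f(e)_j}$, and the system has no constant terms. If this equality holds for all $e \in A$ with principal values of the powers, then each $f(e)_0$ is an integer, and \eqref{eq:system} is exactly the system of \cite{J}. This is so, for instance, when the $o_j$ and the elements of $A$ are positive. If the equality holds for another fixed choice of the logarithms of the $o_j$, then $f(e)_0 \equiv \sum_j f(e)_jy_j \pmod 1$ with integers $y_j$ independent of $e$, and translating the $x_j$ again gives the system of \cite{J}.
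\end{remark}

\begin{remark}\label{rem:sign}
In general the constant terms cannot be dropped. Consider
$$4^x \equiv -1, \qquad 4^x \equiv 2, \qquad 4^x \equiv -2 \pmod p$$
for odd $p$, and let $d$ be the order of $4$ modulo $p$. If $d$ is even, then $4^{d/2} \equiv -1$. If $d$ is odd, then $4^{(d+1)/2} = 2 \cdot 2^d \equiv \pm 2$. So $\mathcal{P}$ is finite. Here $o_1 = 4$, $e_1 = 2$, $e_2 = -2$, and we may take $M = 1$. Whether or not $-2$ is regarded as $4^{1/2}$, the system of \cite{J} is $x_1 \not\equiv 0 \pmod 2$, which is solvable. The system \eqref{eq:system} also contains $1 + x_1 \not\equiv 0 \pmod 2$, and has no solution.
\end{remark}

\section{Notation and conventions}\label{sec:notation}

We write $\ee(t) = \exp(2\pi\sqrt{-1}\,t)$ and $\zeta_N = \ee(1/N)$. For rational $t$, the order of $\ee(t)$ is the denominator of $t$.

The homomorphisms from $G$ to the additive group $\Q$ are the linear forms in the exponents of the prime factorization. They vanish at $-1$, and their values at multiplicatively independent elements can be prescribed freely.

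We use duality for finite abelian groups in the following form: a group of characters contains every character that is trivial on the intersection of their kernels. We also use the following case of the Chebotarev density theorem.

\begin{theorem}[Chebotarev]\label{thm:cheb}
Let $L/\Q$ be a finite Galois extension and $\sigma \in \Gal(L/\Q)$. For a set of primes $p$ of positive natural density there is a prime $\mathfrak{P}$ of $L$ above $p$ such that $\sigma(\gamma) \equiv \gamma^p \pmod{\mathfrak{P}}$ for all $\mathfrak{P}$-integral $\gamma \in L$.
\end{theorem}

\section{Proof of Proposition \ref{prop:transfer}}\label{sec:kummer}

\begin{lemma}\label{lem:power}
Let $8 \mid N$. If $g \in \Q^\times$ is an $N$th power in $\Q(\zeta_N)$, then $g = t^{N/2}$ for a positive rational $t$.
\end{lemma}

\begin{proof}
Write $g = \gamma^N$ with $\gamma \in \Q(\zeta_N)$. Every automorphism of $\Q(\zeta_N)$ multiplies $\gamma$ by a root of unity and commutes with complex conjugation, so it fixes $t = \gamma\bar\gamma$. Thus $t$ is a positive rational. The number $\eta = \gamma/\sqrt{t}$ has absolute value $1$, so $\eta^N = g/t^{N/2} = \pm 1$. In particular $\eta$ and $\sqrt{t}$ lie in $\Q(\zeta_{2N})$.

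Since $8 \mid N$, we have $(1 + N/2)^2 \equiv 1 + N \pmod{2N}$. Hence the automorphism $\zeta_{2N} \mapsto \zeta_{2N}^{1+N}$ is the square of an automorphism, and so fixes $\sqrt{t}$. It also fixes $\zeta_N$, hence $\gamma$, hence $\eta$. As it sends $\eta$ to $\eta^{1+N}$, we get $\eta^N = 1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $\chi$ have order $m$, and put $N = 8m$ and $K = \Q(\zeta_N)$. Let $L \supset K$ be the field generated by all $N$th roots of all elements of $G$. It is finite and Galois over $\Q$. For $\sigma \in \Gal(L/K)$ and $g \in G$ put
$$\psi_\sigma(g) = \sigma(\gamma)/\gamma, \qquad \text{where } \gamma^N = g.$$
Since $\zeta_N \in K$, this $N$th root of unity is independent of the choice of $\gamma$, and is multiplicative in both $g$ and $\sigma$. So the $\psi_\sigma$ form a group of characters of the finite group $G/G^N$, on which $\chi$ is also defined.

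Suppose that $\psi_\sigma(g) = 1$ for all $\sigma$. Then $\gamma \in K$, so $g = t^{4m}$ with $t$ rational by Lemma \ref{lem:power}. The same primes occur in $t$ and in $g$, so $t \in G$ and $\chi(g) = \chi(t)^{4m} = 1$. By duality, $\chi = \psi_\sigma$ for some $\sigma \in \Gal(L/K)$.

Apply Theorem \ref{thm:cheb} to $\sigma$, and discard the primes dividing $ND$. For the remaining $p$, the $N$th roots of unity are distinct modulo $\mathfrak{P}$, so $\zeta_N = \sigma(\zeta_N) \equiv \zeta_N^p$ gives $N \mid p - 1$. For $g \in G$ the root $\gamma$ is a unit at $\mathfrak{P}$, and
$$\chi(g) = \sigma(\gamma)/\gamma \equiv \gamma^{p-1} = g^{(p-1)/N} \pmod{\mathfrak{P}}.$$
If $g \equiv 1 \pmod p$, the $N$th root of unity $\chi(g)$ is thus congruent to $1$, and so equals $1$.
\end{proof}

\section{Necessity of the conditions of Theorem \ref{thm:main}}\label{sec:necessity}

A homomorphism $\lambda : G \to \Q$ defines a character
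$$\chi_\lambda(g) = \ee\big(\lambda(g) + \varepsilon(g)\big)$$
with $\chi_\lambda(-1) = -1$. Every character taking the value $-1$ at $-1$ has this form, since $\lambda$ can be chosen freely on the primes. Put $x_j = \lambda(o_j) + \varepsilon(o_j)$. For $e \in A$ we have $\lambda(e) = \sum_{j \ge 1} f(e)_j\lambda(o_j)$ by \eqref{eq:f}, so \eqref{eq:f0} gives
\begin{equation}\label{eq:values}
\chi_\lambda(o_j) = \ee(x_j), \qquad \chi_\lambda(e) = \ee\Big(f(e)_0 + \sum_{j=1}^O f(e)_j\,x_j\Big) \quad \text{for } e \in A.
\end{equation}
When the $x_j$ have odd denominators, \eqref{eq:system} therefore says precisely that $\chi_\lambda(e)$ has even order for all $e \in A$.

Now suppose that $\mathcal{P}$ is infinite, or merely that it contains one prime $p \nmid D$. Write $\rho_p = \chi_\lambda$. This character satisfies \eqref{eq:parity}, so by \eqref{eq:values} the $x_j$ have odd denominators and satisfy \eqref{eq:system}. Integers congruent to them modulo $2^M$ give the required solution. \qed

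\section{Sufficiency of the conditions of Theorem \ref{thm:main}}\label{sec:sufficiency}

Let the integers $x_1, \ldots, x_O$ satisfy \eqref{eq:system}. We separate the pairs by characters of pairwise coprime orders, and then multiply these characters.

\medskip
\emph{Odd, even and strongly even pairs.} Choose a homomorphism $\lambda : G \to \Q$ with $\lambda(o_j) = x_j - \varepsilon(o_j)$ for all $j$. By \eqref{eq:values}, $\chi_\lambda(o_j) = 1$ for all $j$, and $\chi_\lambda(e)$ has even order for all $e \in A$.

Consider the vector space of homomorphisms $G \to \Q$ that vanish at every $o_j$. Those which also vanish at a given $e \in B$ form a proper subspace. A $\Q$-vector space is not a finite union of proper subspaces, so some $\mu$ in this space vanishes at no element of $B$. Replace $\lambda$ by $\lambda + 2^{-k}\mu$. This does not change the $x_j$, and for large $k$ it makes the denominator of $\lambda(e) + \varepsilon(e)$ even for all $e \in B$.

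Now $\chi_\lambda$ and all its odd powers satisfy \eqref{eq:parity} and take the value $-1$ at $-1$. Choose an odd power whose order is a power of two. It separates all odd, even and strongly even pairs.

\medskip
\emph{Divisible pairs.} Let $\Omega : G \to \Z$ be the homomorphism sending each prime in $G$ to $1$, and let $Q$ be the odd part of the positive integer $\Omega(a_1) \cdots \Omega(a_n)$. For a divisible pair $(a_i,b_i)$, the fraction $\Omega(b_i)/\Omega(a_i) = r/s$ has an odd prime in its denominator. So the odd part of $\Omega(a_i)$ divides $Q$ but not $\Omega(b_i)$, and $\Omega(a_i)x \equiv \Omega(b_i) \pmod Q$ is insolvable. Thus the single character $g \mapsto \ee(\Omega(g)/Q)$ separates all divisible pairs.

\medskip
\emph{Irrational pairs.} For each irrational pair $(a_i,b_i)$ choose a homomorphism $h_i : G \to \Z$ with $h_i(a_i) = 0$ and $h_i(b_i) \ne 0$. Choose distinct primes $q_i \nmid 2Qh_i(b_i)$. The character $g \mapsto \ee(h_i(g)/q_i)$ equals $1$ at $a_i$ but not at $b_i$, so it separates $(a_i,b_i)$.

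\medskip
Let $\chi$ be the product of the characters chosen in these three steps. Their orders are pairwise coprime, so each of them is a power of $\chi$. A relation $\chi(b_i) = \chi(a_i)^x$ would hold for every power of $\chi$ as well. Hence $\chi$ separates all $n$ pairs.

Finally, let $p$ be one of the primes that Proposition \ref{prop:transfer} provides for $\chi$. A solution of $a_i^x \equiv b_i \pmod p$ would give $\chi(a_i^xb_i^{-1}) = 1$, which is impossible. So $\mathcal{P}$ contains a set of primes of positive natural density, and Theorem \ref{thm:main} is proved. \qed

\end{document}
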